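\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=.9in]{geometry}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand\norm[1]{\lVert#1\rVert}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\av}{\operatorname{av}_\theta}
\newcommand{\Op}{\operatorname{Op}_h}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\sg}{\mathsf g}
\newcommand{\st}{\mathsf t}

\begin{document}

\title{On Convex Bodies Whose Sections Are Proportional to Their Projections}
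\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cross-section body $CK$ of a convex body $K\subset\mathbb R^n$ is contained in the projection body $\Pi K$, and for $n\ge3$ the two coincide only for ellipsoids. We show that this characterization fails once a dilation is allowed. For $n\ge5$ and every $c<1$ close to $1$, there is a non-ellipsoidal convex body with $CK=c\,\Pi K$, and there is one whose intersection body equals $c\,\Pi K$. For every $n\ge3$ we also find convex bodies other than balls with $|K\cap\theta^\perp|=c\,|K|\theta^\perp|$ for all $\theta\in S^{n-1}$. Thus the hypothesis in Milman's comparison of projections with sections can hold with equality in every direction for two homothetic bodies that are not balls. The proof combines convex integration for a quadratic Radon transform equation with a Nash--Moser iteration.
\end{abstract}
\maketitle

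\section{Introduction}

Much of geometric tomography concerns the way in which volumes of sections and of projections of convex bodies constrain one another (see Gardner \cite{Ga}). The Busemann--Petty problem \cite{BP} compares sections with sections, and the Shephard problem \cite{Sh} compares projections with projections. Both have negative answers in high dimensions. V.~Milman proposed to mix the two:

\textit{Suppose that $|K|\theta^\perp|\le|L\cap\theta^\perp|$ in every direction $\theta$. Must $|K|\le|L|$?}

Giannopoulos and Koldobsky \cite{GK} proved that it must. Hosle \cite{Ho1} extended their theorem to classes of measures and studied the opposite hypothesis, for which he later found the sharp order $\sqrt n$ \cite{Ho2}. Zvavitch \cite{Zv} showed that the Busemann--Petty and Shephard hypotheses together do not order the volumes when $n\ge5$.

Behind the mixed problems is a comparison for a single body. Let $K$ be a convex body with the origin in its interior. Its intersection body, cross-section body and projection body are given by
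\[
\rho_{IK}(\theta)=|K\cap\theta^\perp|,\qquad
\rho_{CK}(\theta)=\max_t|K\cap(\theta^\perp+t\theta)|,\qquad
h_{\Pi K}(\theta)=|K|\theta^\perp|,
\]
where $\rho$ and $h$ denote radial and support functions. They satisfy
\begin{equation}\label{chain}
\rho_{IK}\le\rho_{CK}\le\rho_{\Pi K}\le h_{\Pi K}.
\end{equation}
The middle inequality is due to Petty and to Martini \cite{Ma}. In the plane it is an identity, while for $n\ge3$ one has $CK=\Pi K$ exactly when $K$ is an ellipsoid; see \cite[Section 8.3]{Ga}. This leads to an affinely invariant question:

\textit{If $n\ge3$ and $CK$, or $IK$, is a dilate of $\Pi K$, must $K$ be an ellipsoid?}

Homothety questions of this kind recur in the problem lists of \cite[Chapters 4 and 8]{Ga}, and some have rigid answers. For instance, E.~Milman, Shabelman and Yehudayoff \cite{MSY} proved that $I^2K=cK$ characterizes centered ellipsoids for $n\ge3$. The closest negative results known to us concern the problems of Klee and Bonnesen. Gardner, Ryabogin, Yaskin and Zvavitch \cite{GRYZ} showed that $CK$ does not determine $K$. Nazarov, Ryabogin and Zvavitch showed that $IK$, $CK$ and $\Pi K$ together do not determine $K$ in even dimensions $n\ge4$ \cite{NRZ1}, and that $CK$ may be a ball when $K$ is not \cite{NRZ2}. All of those examples are bodies of revolution. Such bodies cannot help here: they have a hyperplane of symmetry through the origin, and in its normal direction the four quantities in \eqref{chain} agree.

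\subsection{Homothetic Cross-Section and Projection Bodies}
We answer the question in the negative for $n\ge5$.

\begin{theorem}\label{t1}
Let $n\ge5$ and $k\ge2$. For every $c<1$ sufficiently close to $1$ there are convex bodies $K,K'\subset\mathbb R^n$, with $C^k$ boundaries of positive curvature, such that
\[
CK=c\,\Pi K,\qquad IK'=c\,\Pi K'.
\]
Neither body is an ellipsoid, and both tend to the unit ball in $C^k$ as $c\to1$.
\end{theorem}

\subsection{Prescribing the Ratio of Sections to Projections}
The same holds for the volumes themselves.

\begin{theorem}\label{t2}
Fix $n$ and $k\ge2$, and let $c<1$ be sufficiently close to $1$.
\begin{enumerate}[(a)]
\item If $n\ge3$, there is a convex body $K\subset\mathbb R^n$ of class $C^k$, not a ball, with $|K\cap\theta^\perp|=c\,|K|\theta^\perp|$ for all $\theta\in S^{n-1}$.
\item If $n\ge5$, there is also such a body with $\max_t|K\cap(\theta^\perp+t\theta)|=c\,|K|\theta^\perp|$ for all $\theta\in S^{n-1}$.
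\end{enumerate}
\end{theorem}

In (a), the bodies $K$ and $L=c^{-1/(n-1)}K$ give equality in Milman's hypothesis in every direction. Both theorems are cases of the next one, in which $R$ is the spherical Radon transform, normalized by $R1=1$.

\begin{theorem}\label{t3}
Let $\sigma_K$ stand for one of $\rho_{IK},\rho_{CK}$, and let $\pi_K$ stand for one of $\rho_{\Pi K},h_{\Pi K}$. Assume $n\ge5$; for the pair $(\rho_{IK},h_{\Pi K})$ it suffices that $n\ge3$. Let $f$ be a smooth positive even function on $S^{n-1}$, and let $k\ge2$. Then for all small $\eps>0$ there is a convex body $K$ with $\norm{\rho_K-1}_{C^k}=O(\eps)$ and
\[
\sigma_K(\theta)=e^{-\eps^2Rf(\theta)}\,\pi_K(\theta)\qquad\text{for all }\theta\in S^{n-1}.
\]
\end{theorem}

Theorems \ref{t1} and \ref{t2} follow with $f=1$. Indeed, in a direction orthogonal to the center of an ellipsoid the first three quantities in \eqref{chain} agree, and for a ball all four do. So $c<1$ excludes these bodies.

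\begin{remark}
We do not settle Theorems \ref{t1} and \ref{t2}(b) for $n=3,4$. The construction perturbs antipodal parts of the boundary independently, so it gives no information on origin-symmetric bodies.
\end{remark}

The difficulty is that the first variation of $\pi_K/\sigma_K$ at the ball vanishes identically. One must first solve a quadratic equation $q(\ph)=f$, derived in Section 2. Section 3 shows that a solution with a certain dynamical property can be deformed into convex bodies. Sections 4 and 5 construct such a solution.

Several ideas are adapted from other subjects. We use the corrugations of Nash \cite{Na1} and Kuiper \cite{Ku} in the form given in \cite{CDS}, and the repeated correction of amplitudes due to K\"all\'en \cite{Ka}. The final iteration is that of Nash \cite{Na2} and Moser \cite{Mo}. Its linear estimate is proved by contradiction with defect measures, as in Lebeau \cite{Le}. The use of maps that lower frequencies is related to the coexpansion condition of DeWitt and Dolgopyat \cite{DD}.

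\section{Preliminaries and Technical Lemmas}

\subsection{General Terminology}
Fix one of the pairs $(\sigma_K,\pi_K)$ and a dimension allowed in Theorem \ref{t3}. Put $S=S^{n-1}$ and $m=n-1$. We write $\norm\cdot_j$ for the $C^j$ norm. The integer $k_0>m$ depends only on $n$ and is large enough for each fixed loss of derivatives below.

Let $\cP_d$ be the space of polynomials of degree at most $d$ on $S$. Bernstein's inequality gives $\norm g_{j+l}\le Cd^l\norm g_j$ for $g\in\cP_d$. To \emph{truncate} at degree $d$ is to discard the spherical harmonics of higher degree. The orthogonal projection onto the degrees $l$ with $2^j\le l+1<2^{j+1}$ is $\Delta_j$.

Let $\av$ be the average over $u\in S\cap\theta^\perp$, so that $Rg(\theta)=\av g$. For such $u$ put $\partial_\theta g(u)=\theta\cdot\nabla g(u)$. The operator $R$ multiplies harmonics of even degree $l$ by a number of modulus comparable to $(l+1)^{-(m-1)/2}$. In particular it is invertible on smooth even functions. The even part of $g$ is $Eg$.

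Points of $T^*S\setminus0$ are written $z=(u,\xi)$, with $|z|=|\xi|$ and $\iota z=(-u,-\xi)$. The Poisson bracket $\{b,a\}$ is the derivative of $a$ along the Hamiltonian flow of $b$. We use the standard pseudodifferential calculus \cite{Hor,Zw}; $\Op$ is a semiclassical quantization that takes real symbols to self-adjoint operators.

\subsection{The Ratio Near the Ball}
Form a list of functions $\zeta_\ell$ on $S$ as follows. Include the constant $1$ if $\sigma_K=\rho_{CK}$, and include $\sqrt m\,u_1,\dots,\sqrt m\,u_n$ if $\pi_K=\rho_{\Pi K}$. Thus \emph{either the list is empty or $m\ge4$}. Put
\begin{equation}\label{q}
T_\ell\ph(\theta)=\av(\zeta_\ell\,\partial_\theta\ph),\qquad
q(\ph,\psi)=R^{-1}\Big(\av(\partial_\theta\ph\,\partial_\theta\psi)-\sum_\ell T_\ell\ph\,T_\ell\psi\Big).
\end{equation}
We abbreviate $q(\ph)=q(\ph,\ph)$ and $L_\ph\psi=q(\ph,\psi)$. For the convex body with $\rho_K=e^\ph$, where $\ph$ is small in $C^2$, define
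\[
\cF(\ph)=\tfrac2m\,R^{-1}\log(\pi_K/\sigma_K).
\]
Lemmas \ref{tame}, \ref{fio} and \ref{waves} are proved in the Appendix.

\begin{lemma}\label{tame}
The map $\cF$ is smooth on a $C^{k_0}$-neighborhood of $0$ in $C^\infty(S)$. There, for $l\le3$ and $\norm{\psi_i}_{k_0}\le1$,
\[
\norm{D^l\cF(\ph)(\psi_1,\dots,\psi_l)}_j\le C_j\Big(1+\norm\ph_{j+k_0}+\sum_i\norm{\psi_i}_{j+k_0}\Big).
\]
Moreover $\cF(0)=0$, $D\cF(0)=0$ and $D^2\cF(0)=2q$.
\end{lemma}

Set $\cF_\eps(\ph)=\eps^{-2}\cF(\eps\ph)$ and $\cF_0=q$. If $\ph$ is bounded in $C^{k_0}$ and $\eps\ge0$ is small, Taylor's formula gives
\begin{equation}\label{taylor}
\begin{gathered}
\norm{\cF_\eps(\ph)}_j\le C_j(1+\norm\ph_{j+k_0}),\qquad
\norm{D^l\cF_\eps(\ph)(\psi,\dots,\psi)}_0\le C\norm\psi_{k_0}^l\quad(l=1,2),\\
\norm{\cF_\eps(\ph)-q(\ph)}_0\le C\eps,\qquad
\norm{D\cF_\eps(\ph)\psi-2L_\ph\psi}_j\le C_{j,\psi}\,\eps\,(1+\norm\ph_{j+k_0}).
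\end{gathered}
\end{equation}
Write $D\cF(\ph)=F_1(\ph)-F_2(\ph)$, where $F_1$ comes from $\log\pi_K$ and $F_2$ from $\log\sigma_K$.

\begin{lemma}\label{fio}
We have $F_1(0)=F_2(0)=2E$. Let $F$ be $F_1(t\ph)$ or $F_2(t\ph)$, where $\ph$ is smooth and bounded in $C^{k_0}$, and $t\ge0$ is small. The following hold uniformly.
\begin{enumerate}[(a)]
\item If $|i-j|\ge3$ and $l\le1$, then $\norm{\Delta_i\,\partial_t^lF\,\Delta_j}_{L^2\to L^2}\le C_N(1+\norm\ph_{N+k_0})\,2^{-N\max(i,j)}$ for every $N$.
\item The operator $F$ is bounded on $L^2$. For $a\in C_c^\infty(T^*S\setminus0)$, so are $\partial_t^l\big(F\Op(a)F^*\big)$ for $l\le2$, uniformly in $0<h\le1$.
\end{enumerate}
\end{lemma}

\subsection{Waves}
The symbol of $L_\ph$ is governed by
\begin{equation}\label{b}
b_\ph(u,\xi)=\xi\cdot\nabla\ph(u)-|\xi|\sum_\ell\zeta_\ell(u)\,T_\ell\ph(\xi/|\xi|),
\end{equation}
which is odd and homogeneous of degree one in $\xi$.

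A \emph{phase} is a smooth even function $\alpha$ without critical points on a disjoint union $U\cup-U$ of open sets, such that the Gauss map $u\mapsto\pm\nabla\alpha/|\nabla\alpha|$ embeds $U$ in $S/\pm$. Transporting $\alpha$ by this map gives the \emph{dual phase} $\alpha^*$. Since $\alpha^*(\theta)$ is a critical value of $\alpha$ on $S\cap\theta^\perp$, its gradient is a nonzero multiple of the critical point $u$. Hence $\alpha^{**}=\alpha$. An example, on the set $0<|u\cdot p|<1$, is
\begin{equation}\label{phase}
\alpha(u)=\arccos|u\cdot p|,\qquad\alpha^*(\theta)=\arcsin|\theta\cdot p|,\qquad|\nabla\alpha|=1\qquad(p\in S).
\end{equation}

A family of functions depending on $h\to0$ is \emph{negligible} if it is $O(h^\infty)$ in every $C^j$. It is \emph{slow} if $\norm g_j\le C_jh^{-C-5j/7}$ for all $j$, with $C$ independent of $j$. Up to a negligible error, a slow family has degree at most $h^{-0.73}$, so
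\begin{equation}\label{slow}
\norm g_1\le Ch^{-0.73}\norm g_0+O(h^\infty).
\end{equation}
A \emph{wave} with phase $\alpha$ is a family $e^{\ii\alpha/h}g$, where the amplitude $g$ is slow and supported in a fixed compact subset of the domain of $\alpha$. Statements about waves are understood up to negligible errors.

\begin{lemma}\label{waves}\leavevmode
\begin{enumerate}[(a)]
\item We have $L_\ph=EP_\ph$, where $P_\ph$ is a classical pseudodifferential operator with principal symbol $\ii b_\ph$ that depends linearly and continuously on $\ph$. The map $g\mapsto R^{-1}(\theta_i\theta_jRg)$ has the same form, with principal symbol $\xi_i\xi_j/|\xi|^2$.
\item The operators $R^{\pm1}$ take even waves with phase $\alpha$ to even waves with phase $\alpha^*$. Supports are moved by the Gauss map and enlarged arbitrarily little. If the amplitude $g$ is independent of $h$, the new amplitude has an expansion $h^{\pm(m-1)/2}\sum_{l\ge0}h^lg_l$, where $g_l$ is obtained from $g$ by a differential operator and the Gauss map.
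\item If $\ph$ is slow, then
\[
L_\ph(e^{\ii\alpha/h}g)=E\big(e^{\ii\alpha/h}(\ii h^{-1}b_\ph(u,\nabla\alpha)\,g+g')\big)
\]
for every wave $e^{\ii\alpha/h}g$, with $g'$ slow and $\norm{g'}_0\le C\norm\ph_{k_0}\norm g_1$.
\item For even $g\in\cP_d$ we have $\norm{R^{-1}g}_0\le Cd^m\norm g_{L^1}$.
\end{enumerate}
\end{lemma}

\subsection{Systems of Phases}
For a real function $\psi$ put $\psi^c(u)=\psi(u)+\ii\psi(-u)$. Using the Euclidean product of $\mathbb C=\mathbb R^2$, we have $E(\psi_1\psi_2)=\frac12\psi_1^c\cdot\psi_2^c$. Define
\[
\sg(\ph)=\min_u\big(|\nabla\ph(u)|^2+|\nabla\ph(-u)|^2\big)^{1/2}=\min|\nabla\ph^c|,\qquad
\st(\ph)=\sum_\ell\norm{T_\ell\ph}_1.
\]

\begin{lemma}\label{system}
Let $\ph_*$ be smooth with $\sg(\ph_*)\ge1$. There are finitely many small balls $B_i\subset S$, phases $\alpha_i$ of the form \eqref{phase} on the doubled balls $\pm2B_i$, and smooth even functions $\chi_i\ge0$ supported in $\pm B_i$, such that
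\begin{equation}\label{partition}
\sum_i\chi_i^2(u)\,(\partial_\theta\alpha_i(u))^2=1\qquad\text{whenever }u\perp\theta.
\end{equation}
At most $C(n)$ of the $\chi_i$ are nonzero at any point, and $\nabla\ph_*\cdot\nabla\alpha_i\ge2c_*$ on $2B_i$, where $c_*=c_*(n)>0$.
\end{lemma}

\begin{proof}
One point $u_0$ of each antipodal pair has $|\nabla\ph_*(u_0)|\ge1/\sqrt2$. Choose an orthonormal basis of $T_{u_0}S$ whose vectors all have inner product $|\nabla\ph_*(u_0)|/\sqrt m$ with $\nabla\ph_*(u_0)$. Add finitely many nearby orthonormal bases, so that the tensors $\vartheta\otimes\vartheta$ formed from their vectors span the symmetric tensors. The identity is then a combination of these tensors with strictly positive coefficients. One configuration, suitably rotated, serves for all $u_0$.

For each $\vartheta$ choose $p$ at distance $\pi/4$ from $u_0$ so that the phase \eqref{phase} has gradient $\vartheta$ at $u_0$. On a ball of uniform radius about $u_0$, the metric is a combination of the tensors $d\alpha\otimes d\alpha$ with smooth positive coefficients, and the lower bound on $\nabla\ph_*\cdot\nabla\alpha$ persists. Cover $S/\pm$ with bounded multiplicity by smaller balls of equal radius, and use a partition of unity by squares.
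\end{proof}

Given $\ph_*$ and this system, let
\[
\cU=\{\ph\in C^\infty(S):\ \norm{\nabla(\ph-\ph_*)}_0<c_1,\ \st(\ph)<c_1\},
\]
and define $\cU^+$ in the same way with $2c_1$. Put $v_i(u)=b_\ph(u,\nabla\alpha_i(u))$ on $\pm2B_i$. By \eqref{b}, for all $\xi\ne0$,
\begin{equation}\label{v}
v_i=\nabla\ph\cdot\nabla\alpha_i+O(\st(\ph)),\qquad\{b_\ph,\alpha_i\}(u,\xi)=v_i(u)+O(\st(\ph)).
\end{equation}
We fix $c_1=c_1(n)$ so small that, for $\ph\in\cU^+$, we have $v_i\ge c_*$ on $2B_i$ and the errors in \eqref{v} are less than $c_*/4$.

\section{From the Quadratic Equation to Convex Bodies}

Let $\kappa_t$ be the Hamiltonian flow of $b_\ph$ on $T^*S\setminus0$. It commutes with positive dilations of $\xi$ and is defined for all $t$.

\begin{definition}
A smooth function $\ph$ is \emph{contracting at $z$} if $|Wz|<|z|$ for some $W$ in the group generated by $\iota$ and the maps $\kappa_t$. It is \emph{regular} if it is contracting at every $z$ and the range of $L_\ph$ is dense in $C^\infty_{\rm even}(S)$.
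\end{definition}

Positive multiples of regular functions are regular. Sections 4 and 5 prove the following.

\begin{theorem}\label{quad}
Every smooth positive even function on $S$ equals $q(\ph)$ for some regular $\ph$.
\end{theorem}

\subsection{The Linearized Equation}
For integers $r,r'\ge0$ and a number $\mu\ge1$, put
\[
\omega_j=2^{rj}\max(1,2^j/\mu)^{r'},\qquad\norm g_\omega=\sum_j\omega_j\norm{\Delta_jg}_{L^2}.
\]
When $r'=0$ we write $|g|_r$ for this norm. Note that $\norm g_j\le C|g|_{j+m}$ and $|g|_r\le C\norm g_{r+1}$.

\begin{proposition}\label{linear}
Let $\ph_0$ be regular, let $r$ be sufficiently large in terms of $\ph_0$, and let $k\ge r+3k_0$. For every $r'$ there are $\delta,C>0$ with the following property. Suppose that
\[
0\le\eps\le\delta,\qquad\mu\ge1,\qquad\ph-\ph_0\in\cP_\mu,\qquad\norm{\ph-\ph_0}_k\le\delta.
\]
Then for every smooth even $g$ there are polynomials $\psi$ with $\norm\psi_\omega\le C\norm g_\omega$ for which $\norm{D\cF_\eps(\ph)\psi-g}_\omega$ is arbitrarily small.
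\end{proposition}

\begin{proof}
Write $\cL=D\cF_\eps(\ph)$, and suppose that the statement fails. The Hahn--Banach theorem then gives a sequence of data $(\eps,\mu,\ph)$ and even distributions $V$ such that $\eps\to0$, $\norm{\ph-\ph_0}_k\to0$ and
\begin{equation}\label{dual}
\sup_i\omega_i^{-1}\norm{\Delta_iV}_{L^2}=1,\qquad\sup_i\omega_i^{-1}\norm{\Delta_i\cL^*V}_{L^2}\to0.
\end{equation}
By Bernstein's inequality,
\begin{equation}\label{high}
\norm{\ph-\ph_0}_{k+r'}=o(\mu^{r'}).
\end{equation}
Choose $j$ with $\norm{\Delta_jV}_{L^2}\ge\omega_j/2$. We pass to subsequences freely.

If $j$ stays bounded, then $V$ converges to a nonzero even distribution $V_0$. We have $\norm g_\omega\le|g|_r+\mu^{-r'}|g|_{r+r'}$. So \eqref{taylor} and \eqref{high} give $\norm{\cL\psi-2L_{\ph_0}\psi}_\omega\to0$ for each polynomial $\psi$. By \eqref{dual}, $V_0$ annihilates the range of $L_{\ph_0}$, which is impossible.

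Hence $h=2^{-j}\to0$. Divide $V$ by $\omega_j$. Now $\norm{\Delta_{j+l}V}_{L^2}$ is at most $2^{rl}$ for $l\le0$, at most $2^{(r+r')l}$ for $l\ge0$, and at least $1/2$ for $l=0$. Take semiclassical defect measures \cite[Chapter 5]{Zw} of the finite sums of these blocks. A diagonal argument gives a positive Radon measure $\nu$ on $T^*S\setminus0$ with
\begin{equation}\label{decay}
\nu\ne0,\qquad\nu(\{|z|\le\varrho\})\le C\varrho^{2r}\quad(\varrho\le1).
\end{equation}
Since $V$ is even, $\nu$ is invariant under $\iota$.

We next derive a transport equation for $\nu$. Fix a real $a\in C_c^\infty(T^*S\setminus0)$. Choose $l_0$ so large that, with $\Delta=\sum_{|l|\le l_0}\Delta_{j+l}$, the operator $A=\Delta\Op(a)\Delta$ differs negligibly from $\Op(a)$. Put $V'=\sum_{|l|\le l_0+3}\Delta_{j+l}V$ and
\[
\Gamma(t,V)=\big(AF_1(t\ph)^*V,F_1(t\ph)^*V\big)-\big(AF_2(t\ph)^*V,F_2(t\ph)^*V\big).
\]
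Apply Lemma \ref{fio}(a) with $N=k-k_0$ and with $N=k-k_0+r'$, using \eqref{high}. The smaller of the two bounds absorbs the factor $\max(1,2^i/\mu)^{r'}$ in $\omega_i$. Therefore, for $F=F_1,F_2$ and $l\le1$,
\[
\norm{\Delta\,\partial_t^lF^*(V-V')}_{L^2}=O(h^{k-k_0-r})=O(h^{2k_0}).
\]
Also $\norm{\Delta\,\partial_t^lF^*V'}_{L^2}=O(h^{-k_0-m})$, since $\partial_t^lF$ loses at most $k_0$ derivatives. It follows that $\partial_t\Gamma(t,V)=\partial_t\Gamma(t,V')+o(1)$ uniformly for $t\in[0,\eps]$. Lemma \ref{fio}(b) shows that $\partial_t^2\Gamma(t,V')$ and $\norm{\Delta F^*V}_{L^2}$ are bounded. As $\Gamma(0,V)=0$, we obtain
\[
\eps^{-1}\Gamma(\eps,V)=\partial_t\Gamma(0,V')+o(1)=4\big((AP_\ph^*+P_\ph A)V',V'\big)+o(1).
\]
If $\eps=0$, the quotient is read as a derivative. On the other hand, by \eqref{dual},
\[
\eps^{-1}\Gamma(\eps,V)=\operatorname{Re}\big(A\cL^*V,\ (F_1+F_2)(\eps\ph)^*V\big)\to0.
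\]
The principal symbol of $P_\ph$ is imaginary. Hence $AP_\ph^*+P_\ph A$ is bounded on $L^2$ by $C\norm\ph_{k_0}$, and by linearity we may replace $\ph$ with $\ph_0$. Passing to the limit gives
\[
\int\big(\{b_{\ph_0},a\}+p_0a\big)\,d\nu=0,
\]
where $p_0$ is the symbol of order zero of $P_{\ph_0}+P_{\ph_0}^*$. Consequently $\nu(X)\le e^{|t|\sup|p_0|}\,\nu(\kappa_tX)$ for Borel sets $X$.

By regularity and compactness, there are $\vartheta<1$ and finitely many group elements $W$ such that every $z$ satisfies $|Wz|\le\vartheta|z|$ for one of them. Thus
\[
\nu(\{|z|\le\varrho\})\le C_0\,\nu(\{|z|\le\vartheta\varrho\})\qquad\text{for all }\varrho>0,
\]
where $C_0$ and $\vartheta$ depend only on $\ph_0$. If $C_0\vartheta^{2r}<1$, iterating this inequality contradicts \eqref{decay}.
\end{proof}

\begin{corollary}\label{onto}
If $\ph_0$ is regular, then $L_{\ph_0}$ maps $C^\infty(S)$ onto $C^\infty_{\rm even}(S)$.
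\end{corollary}

\begin{proof}
Take $\eps=0$, $\ph=\ph_0$, $r'=1$, and $\mu$ so large that $\norm g_\omega\le2|g|_r$. We get $\psi$ with $|\psi|_r\le C_r|g|_r$ and $|g-L_{\ph_0}\psi|_{r+1}\le2^{-r}/C_{r+1}$. Repeat this for the remainder with $r+1$ in place of $r$, and so on. The sum of the functions $\psi$ converges in $C^\infty$ to a solution.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}
By Theorem \ref{quad}, choose a regular $\ph_0$ with $q(\ph_0)=\frac2mf$. Put $G(\ph)=\cF_\eps(\ph)-\frac2mf$. Fix $r\ge k_0+m$ as in Proposition \ref{linear}, and increase $k$ so that $k\ge r+3k_0$. Set $N=10(k+m+r)$ and $r'=8N$, and let $\delta$ be given by that proposition. Suppose that
\begin{equation}\label{NM}
\ph-\ph_0\in\cP_\lambda,\qquad\norm{\ph-\ph_0}_k\le\delta,\qquad\norm{G(\ph)}_0\le\lambda^{-N}.
\end{equation}
Take $\mu=\lambda^{5/4}$. By \eqref{taylor}, $\norm{G(\ph)}_j\le C_j\lambda^j$ for all $j$. Use this with a large $j$ for the blocks above $\mu$, and use \eqref{NM} for the others. The result is
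\[
\norm{G(\ph)}_\omega\le C\mu^r\lambda^{-N}\le C\lambda^{-7N/8}.
\]
Proposition \ref{linear} gives $\psi$ with $\norm\psi_\omega\le C\lambda^{-7N/8}$ and $\norm{DG(\ph)\psi+G(\ph)}_0\le\lambda^{-2N}$. Its truncation $\psi'$ at degree $\lambda^{3/2}$ satisfies, for large $\lambda$,
\[
\norm{\psi-\psi'}_{k_0}\le C\lambda^{-r'/4}=C\lambda^{-2N},\qquad
\norm{\psi'}_{k_0}\le C\lambda^{-7N/8},\qquad
\norm{\psi'}_k\le C\lambda^{\frac32(k+m)-\frac78N}\le\lambda^{-1}.
\]
By \eqref{taylor}, $\norm{G(\ph+\psi')}_0\le C\lambda^{-7N/4}\le\lambda^{-3N/2}$. So we can repeat the step with $\ph+\psi'$ and $\lambda^{3/2}$.

All constants are independent of $\eps$. Fix an initial $\lambda$ so large that the increments sum to less than $\delta$ in $C^k$. For small $\eps$, \eqref{NM} holds with $\ph=\ph_0$. The iterates converge in $C^k$ to some $\ph$. The body with $\rho_K=e^{\eps\ph}$ is convex and has positive curvature when $\eps$ is small. By continuity it satisfies $\log(\pi_K/\sigma_K)=\eps^2Rf$. \qed

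\section{Correcting Approximate Solutions}

Fix $\ph_*$, its system of phases, and a smooth even function $e>0$. For large $d$ write
\[
h=d^{-7/5},\qquad d'=d^{1.45}.
\]
No inverse of $L_\ph$ is available yet. We remove errors instead with the quadratic contribution of waves that lie almost in its kernel.

\begin{lemma}\label{stage}
There is $A=A(n)$ such that the following holds for every $N$ and all $d\ge d_0(N,e,\ph_*)$. Let $\ph\in\cU^+\cap\cP_d$ with $\norm\ph_{k_0}\le d^{1/10}$. Let $e',y\in\cP_{5d}$ be even, with $\norm{e'-e}_0\le2/d$ and $\norm y_0\le1$. Then there are $w,\psi,w',\psi'\in\cP_{d'}$, bounded by $d^A$, such that each of
\[
L_\ph w,\qquad L_\ph w',\qquad q(w)+2L_\ph\psi-e',\qquad q(w,w')+L_\ph\psi'-y
\]
is bounded by $d^{-N}$.
\end{lemma}

\begin{proof}
It suffices to treat an arbitrary sequence of data with $d\to\infty$. Then $\ph,e',y$ are slow.

\emph{Step 1: removing a wave.} Let $Y$ be an even wave whose phase $\alpha$ satisfies $|b_\ph(u,\nabla\alpha)|\ge c>0$ on one half $U$ of its domain. The function $b_\ph(u,\nabla\alpha)$ and its reciprocal have $C^j$ norms $O(d^j)$ there. Put
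\[
\psi_1=\frac{2hY}{\ii\,b_\ph(u,\nabla\alpha)}\ \text{ on }U,\qquad\psi_1=0\ \text{ elsewhere}.
\]
By Lemma \ref{waves}(c) and \eqref{slow}, $Y-L_\ph\psi_1$ is an even wave with the same phase, of size
\[
O(h\cdot h^{-0.73}\cdot h^{-1/14})\norm Y_0=O(h^{1/6})\norm Y_0.
\]
Finitely many repetitions solve $L_\ph\psi=Y$ to any prescribed order in $h$. The wave $\psi$ is linear in $Y$ and has size $O(h\norm Y_0)$.

\emph{Step 2: waves in the kernel.} Let the numbers $M_i$ be distinct powers of a large constant $M$, assigned in any order. Define real functions $n_i$ on $\pm B_i$ by $n_i^c=\ii v_i^c/|v_i^c|$ on $B_i$. Then $E(v_in_i)=0$ and $E(n_i^2)=\frac12$. For a slow even real function $x$ put
\begin{equation}\label{w0}
w^0(x)=\sum_i\frac{2h}{M_i}\,x\chi_in_i\sin(M_i\alpha_i/h).
\end{equation}
The leading terms in Lemma \ref{waves}(c) cancel, so $L_\ph w^0(x)$ is a sum of waves of size $O(h^{1/6}\norm x_0)$. Remove them by Step 1. We obtain a real sum $w(x)$ of waves with phases $\pm M_i\alpha_i$, linear in $x$, for which $L_\ph w(x)$ vanishes to a prescribed order. Wave by wave,
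\begin{equation}\label{grad}
\nabla w(x)=\sum_i2x\chi_in_i\cos(M_i\alpha_i/h)\nabla\alpha_i+O(h^{1/6}\norm x_0).
\end{equation}

\emph{Step 3: the quadratic terms.} Expand $q(w(x),w(x'))$ using \eqref{q} and Lemma \ref{waves}(b). Products of waves with opposite phases give a slow function $\cN(x,x')$, symmetric and bilinear in $x,x'$. All other terms are even waves. Up to sign, their phases are
\[
2M_i\alpha_i,\qquad M_i\alpha_i\pm M_j\alpha_j,\qquad(M_i\alpha_i^*\pm M_j\alpha_j^*)^*\qquad(M_j<M_i).
\]
For large $M$ each is a multiple of a small perturbation of $\alpha_i$, and the corresponding wave is supported in $\pm2B_i$. So Step 1 applies to all of them, uniformly for $\ph\in\cU^+$. Their sizes are $O(h^{-C(n)}\norm x_0\norm{x'}_0)$.

We claim that
\begin{equation}\label{mean}
\norm{\cN(x,x')-xx'}_0\le Ch^{0.08}\norm x_0\norm{x'}_0+O(h^\infty).
\end{equation}
The main terms of \eqref{grad} contribute
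\[
R^{-1}\av\Big(\sum_i2xx'\chi_i^2n_i^2(\partial_\theta\alpha_i)^2\Big)=xx'
\]
to the first term of \eqref{q}, by \eqref{partition} and $E(n_i^2)=\frac12$. The errors in \eqref{grad} pass through the operators of order zero in Lemma \ref{waves}(a). On slow functions these cost at most a factor $C\log(1/h)$ in the supremum norm.

For the second term of \eqref{q}, note that a wave is concentrated on degrees comparable to $1/h$. Each wave in $T_\ell w(x)$ therefore has $L^2$ norm $O(h^{(m-1)/2}\norm x_0)$. By Cauchy--Schwarz and Lemma \ref{waves}(d), the contribution to $\cN$ is $O(h^{m-1-0.73m}\norm x_0\norm{x'}_0)$. This term occurs only if $m\ge4$, and then $m-1-0.73m\ge0.08$. This proves \eqref{mean}.

\emph{Step 4: the amplitudes.} Start from $x=\sqrt e$, and repeatedly replace $x$ with
\[
x+\frac{e'-\cN(x,x)}{2\sqrt e}.
\]
The function $x$ stays slow and equals $\sqrt e+O(h^{0.08})$. By \eqref{mean}, each replacement multiplies the error $e'-\cN(x,x)$ by $O(h^{0.08})$. Once $x$ is fixed, start from $x'=0$ and repeatedly add $(y-\cN(x,x'))/\sqrt e$ to $x'$. Finitely many steps give $\cN(x,x)=e'$ and $\cN(x,x')=y$ to the required order.

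Take $w=w(x)$ and $w'=w(x')$, and choose real $\psi,\psi'$ by Step 1 to cancel the waves of Step 3. Since $d'$ exceeds $1/h$ by a positive power of $d$, truncation at degree $d'$ causes a negligible error.
\end{proof}

\begin{remark}\label{fixed}
The construction also applies when $\ph\in\cU$ and $e'=e$ are fixed smooth functions. All amplitudes then have complete expansions, by Lemma \ref{waves}(a),(b). Hence $w-w^0(\sqrt e)$ is a sum of waves with phases $\pm M_i\alpha_i$ whose amplitudes are $O(h^2)$ in every $C^j$.
\end{remark}

\begin{proposition}\label{exact}
There is an integer $N_0=N_0(n)$ with the following property. Let $f$ range over a bounded subset of $C^\infty_{\rm even}(S)$, and let $d$ be large in terms of this set, $e$ and $\ph_*$. Suppose that $\ph\in\cU\cap\cP_d$, that $\norm\ph_{k_0}\le d^{1/10}$, and that
\begin{equation}\label{defect}
\norm{f-q(\ph)-d^{-N}e}_0\le d^{-N-1}
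\end{equation}
with $N=N_0$. Then there is a smooth $\hat\ph$ such that $q(\hat\ph)=f$, the range of $L_{\hat\ph}$ is dense, and $\norm{\hat\ph-\ph}_{k_0}\le d^{-0.49N_0}$.
\end{proposition}

\begin{proof}
Suppose that \eqref{defect} holds for some $N\ge N_0$. Put $s=d^{-N/2}$ and let $N'\in\{N,N+1\}$. Apply Lemma \ref{stage} with
\[
e'=s^{-2}\big(f-q(\ph)-(d')^{-N'}e\big),
\]
where $f$ and $e$ are truncated at degree $d$. Put $\ph_1=\ph+sw+s^2\psi\in\cP_{d'}$. Then
\begin{align*}
q(\ph_1)&=q(\ph)+2sL_\ph w+s^2\big(q(w)+2L_\ph\psi\big)+2s^3q(w,\psi)+s^4q(\psi)\\
&=f-(d')^{-N'}e+O(s^3d^{A'}),
\end{align*}
where $A'=A'(n)$. Take $N_0$ so large that $1.5N-A'>1.45(N+2)$ for $N\ge N_0$. Then \eqref{defect} holds for $(\ph_1,d',N')$, provided that $d$ exceeds a threshold $d_1(N)$.

Iterate, choosing $N'=N+1$ if $d'\ge d_1(N+1)$ and $N'=N$ otherwise. Both $d$ and $N$ tend to infinity. The increments satisfy
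\begin{equation}\label{incr}
\norm{\ph_1-\ph}_j\le C_j\,d^{-N/2+A+1.45j}.
\end{equation}
For large $N_0$ their sum obeys the stated bound in $C^{k_0}$. In particular the iterates stay in $\cU^+$ and continue to satisfy the hypotheses of Lemma \ref{stage}. Since $N\to\infty$, they converge in $C^\infty$ to a solution $\hat\ph$.

Finally, fix $j$ and an even polynomial $y$ with $\norm y_0\le1$. At a late step of the iteration, \eqref{incr} gives $\norm{\hat\ph-\ph-sw}_{j+k_0}\le s^{1.4}$. With $w',\psi'$ from that step,
\[
L_{\hat\ph}(s^{-1}w'+\psi')=s^{-1}L_\ph w'+q(w,w')+L_\ph\psi'+O(s^{0.4}d^{C(j)})=y+O(s^{0.4}d^{C(j)})
\]
in $C^j$. The error tends to zero because $N\to\infty$. So the range is dense.
\end{proof}

\begin{proposition}\label{regularize}
Let $\ph\in\cU$, and suppose that $L_\ph$ has dense range. Then there are regular functions $\hat\ph$ with $q(\hat\ph)=q(\ph)$ arbitrarily close to $\ph$ in $C^{k_0}$.
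\end{proposition}

\begin{proof}
Let $I$ be the number of phases in the system, and put
\[
Z_i=\{(u,\theta):\ u\in B_i,\ \theta\in S\cap u^\perp,\ \chi_i^2(\partial_\theta\alpha_i)^2\ge1/I\}.
\]
By \eqref{partition}, the compact sets $Z_i$ and $\iota Z_i$ cover the unit covectors. To be contracting on a compact set is a $C^{k_0}$-open condition. So it suffices to make $\ph$ contracting on one $Z_i$ by an arbitrarily small change that preserves $q(\ph)$ and the density of the range.

Write $b=b_\ph$, and let a tilde denote composition with $\iota$. Suppose that $\ph$ is not contracting at $z$. Then $z$ minimizes $|\xi|$ on its orbit. The flow of $\tilde b\circ\kappa_t$ consists of the group elements $\kappa_{-t}\iota\kappa_{t'}\iota\kappa_t$, so $\{|\xi|,\tilde b\circ\kappa_t\}(z)=0$ for all $t$. Differentiating in $t$, we see that
\[
H_\ph(z,t):=\big\{|\xi|,\ \{b,\tilde b\}\circ\kappa_t\big\}(z)
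\]
vanishes for all $t$. We will rule this out on $Z_i$.

By density there is a smooth $\psi_0$ with $e:=-2L_\ph\psi_0>0$. Take $w,\psi$ as in Remark \ref{fixed}, with $M_i$ the largest multiplier. Put $s=d^{-N_0/2}$ and
\[
\ph_1=\ph+sw+s^2(\psi+\psi_0)+(d')^{-N_0}\psi_0.
\]
Then $q(\ph_1)=q(\ph)-(d')^{-N_0}e+O(s^3d^{A'})$. Truncate $\ph_1$ at degree $d'$ and apply Proposition \ref{exact} with $d'$ in place of $d$. We get $\hat\ph$ with $q(\hat\ph)=q(\ph)$ and with dense range. Taking $N_0$ large in terms of $n$, we have
\[
\norm{\hat\ph-\ph-sw}_{k_0}=O(s^{1.4}),\qquad\norm{sw}_{k_0}^2=o(s).
\]
Thus $H_{\hat\ph}=H_\ph+s\dot H+o(s)$ for $|t|\le1$, where $\dot H$ is the derivative of $H$ in the direction $w$.

Put $\beta=b_w$. The variation of $\{b,\tilde b\}\circ\kappa_t$ is
\begin{equation}\label{variation}
\big(\{\beta,\tilde b\}+\{b,\tilde\beta\}\big)\circ\kappa_t+\int_0^t\big\{\beta,\{b,\tilde b\}\circ\kappa_{t-t'}\big\}\circ\kappa_{t'}\,dt'.
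\end{equation}
So $\dot H$ involves at most two derivatives of $\beta$. By Lemma \ref{waves}(b), $\norm{T_\ell w}_2=O(h^{(m-5)/2})=O(h^{-1})$. By \eqref{w0} and Remark \ref{fixed}, up to an error $O(h^{-1})$ locally in $C^2$,
\[
\beta=\sum_jk_j\cos(M_j\alpha_j/h),\qquad k_j=2\sqrt e\,\chi_jn_j\,\xi\cdot\nabla\alpha_j.
\]
Let $u_t$ be the base point of $\kappa_tz$. It follows that
\[
\dot H(z,t)=h^{-2}\sum_ja_j(t)\cos\big(M_j\alpha_j(u_t)/h\big)+X(t)+O(h^{-1}).
\]
Here $X$ comes from the integral in \eqref{variation}, and both $X$ and $X'$ are $O(h^{-2})$. The $a_j$ are smooth in $(z,t)$ and independent of $h$. For $z=(u,\theta)\in Z_i$, \eqref{v} and the choice of $c_1$ give
\begin{align*}
a_i(0)&=-M_i^2\,\partial_\theta\alpha_i\,\big(\tilde k_i\{b,\alpha_i\}-k_i\{\tilde b,\alpha_i\}\big)\\
&=-2M_i^2\sqrt e\,\chi_i\,(\partial_\theta\alpha_i)^2\big(|v_i^c|+O(\st(\ph))\big)\ne0.
\end{align*}
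Moreover $\frac d{dt}\alpha_i(u_t)=\{b,\alpha_i\}\ge c_*/2$ for small $t$. If $M$ is large, the derivative of $M_i\alpha_i(u_t)$ is at least twice as large as those of the other phases in the sum.

Let $\eta\ge0$ be a bump function supported close to $t=0$. Integration by parts gives
\[
\int\eta(t)\cos\big(M_i\alpha_i(u_t)/h\big)H_{\hat\ph}(z,t)\,dt=sh^{-2}\Big(\frac12\int\eta\,a_i\,dt+O(h)\Big)+O(h^\infty),
\]
uniformly on $Z_i$. The last term is the contribution of $H_\ph$. For small $h$ the right side is nonzero, so $\hat\ph$ is contracting on $Z_i$.
\end{proof}

\section{Solving the Quadratic Equation}

We now increase $q(\ph)$ by amounts that do not depend on the higher derivatives of $\ph$.

\subsection{One Corrugation}
Fix $\ph_*$, a function $\ph\in\cU$, and one index $i$, which we drop from $B,\alpha,\chi,v$. Let $e$ be smooth and even with $0<e\le c_0$, where $c_0=c_0(n)$ is small. Put
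\[
f_i=R^{-1}\av\big(e\chi^2(\partial_\theta\alpha)^2\big).
\]
By \eqref{partition}, $\sum_if_i=e$.

Let $\langle\cdot\rangle$ denote the mean over $\tau\in\mathbb R/2\pi\mathbb Z$. The Bessel functions satisfy $\langle e^{\ii a\sin\tau}\rangle=J_0(a)$ and $\langle\sin\tau\,e^{\ii a\sin\tau}\rangle=\ii J_1(a)$. The map $a\mapsto\operatorname{sgn}(a)(J_0(a)^{-2}-1)^{1/2}$ is a diffeomorphism near $0$, and $|v^c|\ge c_*$. So there is a smooth function $0\le a\le1$ on $B$ with $|v^c|^2(J_0(a)^{-2}-1)=2e\chi^2$. The loop
\begin{equation}\label{loop}
\gamma(u,\tau)=v^c\,e^{\ii a\sin\tau}/J_0(a)
\end{equation}
satisfies
\begin{equation}\label{loop2}
\langle\gamma\rangle=v^c,\qquad|\gamma|^2=|v^c|^2+2e\chi^2,\qquad|\gamma-v^c|\le C\sqrt e\,\chi.
\end{equation}

\begin{lemma}\label{corr}
Let $\ph\in\cU$ be regular, and let $\Lambda$ be a positive integer. There is a family $\ph_h$ with $\norm{\ph_h}_j=O(h^{-j})$ for all $j$ such that
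\[
\norm{q(\ph_h)-q(\ph)-f_i+h^\Lambda}_0=O(h^{2\Lambda}),\qquad\st(\ph_h-\ph)\to0.
\]
Moreover $\nabla\ph_h^c=\nabla\ph^c+(\gamma(u,\alpha/h)-v^c)\nabla\alpha+o(1)$ on $B$, and $\nabla\ph_h=\nabla\ph+o(1)$ outside $\pm B$.
\end{lemma}

\begin{proof}
We take a sufficiently long partial sum of a formal series
\[
\ph+\sum_{l\ge1}h^{l/2}\ph_l(u)+h\sum_{l\ge0}h^{l/2}W_l(u,\alpha(u)/h).
\]
The profiles $W_l(u,\tau)$ will be real, smooth, of mean zero in $\tau$, and supported in $\operatorname{supp}\chi$. They are determined by the functions $Z_l=\partial_\tau W_l^c$ on $B$, which must have mean zero.

Apply Lemma \ref{waves}(a),(b) to each Fourier mode in $\tau$. This shows that $q$ of the series is a series in $h^{1/2}$. Each coefficient is the sum of a smooth even function and an even profile of mean zero, supported in $\operatorname{supp}\chi$ and evaluated at $\tau=\alpha/h$. Note that $T_\ell$ turns the oscillating part into $h^{(m-1)/2}$ times a series of profiles in $\alpha^*/h$. After $R^{-1}$ is applied, products of two such terms are still of order $h^{(m-1)/2}$. So at order $h^{l/2}$ these products involve only indices smaller than $l$.

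Choose $Z_0=\gamma-v^c$. At order zero the oscillating part is that of $v^c\cdot Z_0+\frac12|Z_0|^2=e\chi^2$, so it vanishes. The remaining part is
\[
q(\ph)+R^{-1}\av\big(\tfrac12\langle|Z_0|^2\rangle(\partial_\theta\alpha)^2\big)=q(\ph)+f_i.
\]
At order $h^{l/2}$ with $l\ge1$, using $\langle Z_0\cdot Z_l\rangle=\langle\gamma\cdot Z_l\rangle$, we must solve
\[
2L_\ph\ph_l+R^{-1}\av\big(\langle\gamma\cdot Z_l\rangle(\partial_\theta\alpha)^2\big)=g_l,\qquad
\gamma\cdot Z_l-\langle\gamma\cdot Z_l\rangle=y_l.
\]
Here $g_l$ is determined by the terms of smaller index and by the prescribed term $-h^\Lambda$. The profile $y_l$ has mean zero and depends in addition on $\ph_l$.

First solve $2L_\ph\ph_l=g_l$ by Corollary \ref{onto}. Then put
\begin{gather*}
Z_l=\frac{\gamma}{|\gamma|^2}\,(y_l+\ii z_0+\ii z_1\sin\tau),\\
z_0=-\frac{\langle y_l\sin(a\sin\tau)\rangle}{J_0(a)},\qquad
z_1=\frac{\langle y_l(\cos(a\sin\tau)-1)\rangle}{J_1(a)}.
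\end{gather*}
The quotient $(\cos(a\sin\tau)-1)/J_1(a)$ is smooth at $a=0$. Hence $Z_l$ is smooth and has the required support. The choice of $z_0,z_1$ gives $\langle Z_l\rangle=0$. Also $\gamma\cdot Z_l=y_l$, which has mean zero. So both equations hold.

The formula for the gradient is immediate. Finally $\norm{T_\ell(\ph_h-\ph)}_1=O(h^{1/2}+h^{(m-3)/2})$, and $m\ge4$ whenever some $T_\ell$ is present.
\end{proof}

\begin{proposition}\label{round}
For each $c_-\in(0,c_0)$ there is $t_0\in(0,c_1)$ with the following property. Let $\ph_*$ be regular, with $\sg(\ph_*)>1$ and $\st(\ph_*)<t_0$. Let $e$ be smooth and even, with $c_-\le e\le c_0$. Then there is a regular $\ph$ with
\[
q(\ph)=q(\ph_*)+e,\qquad\sg(\ph)>1,\qquad\st(\ph)<t_0.
\]
\end{proposition}

\begin{proof}
Take the system of phases of $\ph_*$, and add the functions $f_i$ one at a time. Given the current regular $\ph\in\cU$, apply Lemma \ref{corr} with $\Lambda=11k_0N_0$, and truncate $\ph_h$ at degree $d=h^{-11k_0}$. For small $h$ we have $\norm{\ph_h}_{k_0}\le d^{1/10}$. Also \eqref{defect} holds with $f=q(\ph)+f_i$ and with the constant $1$ in place of $e$. Propositions \ref{exact} and \ref{regularize} then give a regular solution of $q(\hat\ph)=q(\ph)+f_i$ at distance $o(1)$ from $\ph_h$ in $C^{k_0}$.

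These propositions require that we stay in $\cU$. Each step changes $\st$ by $o(1)$. By \eqref{loop2} and the bounded multiplicity in Lemma \ref{system}, the total change of the gradient at any point is at most $C(n)\sqrt{c_0}+o(1)$. We fix $c_0$ so that this is less than $c_1/2$.

By \eqref{v}, the component of $\nabla\ph^c$ along $\nabla\alpha_i$ is $v_i^c+O(t_0)$. Up to $o(1)$, step $i$ replaces $v_i^c$ with $\gamma$ and leaves the other components alone. So it increases $|\nabla\ph^c|^2$ by at least $2e\chi_i^2-Ct_0\chi_i-o(1)$. Taking the trace in \eqref{partition} gives $\sum\chi_i^2=m$. The total increase is therefore at least $2mc_--C(n)t_0-o(1)$, which is positive for small $t_0$.
\end{proof}

\subsection{Proof of Theorem \ref{quad}}
Let $f>0$ be smooth and even. Put $c_-=c_0\min f/(4\max f)$, and take $t_0$ from Proposition \ref{round}. We first find a function to which that proposition applies.

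Compose a coordinate function with a diffeomorphism of $S$ so that its two critical points are not antipodal. A multiple $\ph$ of the result has $\sg(\ph)\ge1$. Fix its system of phases. For each $i$ in turn, add $hW(u,\alpha_i/h)$ to $\ph$, where $W$ has mean zero, is supported in $\pm B_i$, and on $B_i$
\[
\partial_\tau W^c=X_i\big(e^{\ii a\sin\tau}/J_0(a)-1\big),\qquad X_i=\nabla\ph^c\cdot\nabla\alpha_i,\qquad a=\chi_i/\sqrt m.
\]
Here $X_i$ is computed from the current $\ph$, and $h$ is chosen small anew at each step. Up to $o(1)$, the step preserves $\st$, moves the gradient by at most $C\chi_i|X_i|$, and increases $|\nabla\ph^c|^2$ by at least $c\chi_i^2|X_i|^2$. Let $X$ be the value of $\nabla\ph^c$ at a point before this round of steps. By \eqref{partition} and the bound on the movement,
\[
|X|^2=\sum_i\chi_i^2|X\cdot\nabla\alpha_i|^2\le C\sum_i\chi_i^2|X_i|^2+o(1).
\]
So each round multiplies $\sg$ by at least a fixed factor greater than one, while $\st$ hardly changes. After enough rounds and a rescaling, $\sg(\ph)=2$ and $\st(\ph)<t_0/2$.

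Take this function as the center of $\cU$. Apply Proposition \ref{exact} to its truncation at a large degree $d$, with target $q(\ph)+d^{-N_0}$ and $e=1$. Then apply Proposition \ref{regularize}. We obtain a regular $\ph_*$ with $\sg(\ph_*)>1$ and $\st(\ph_*)<t_0$.

For a large integer $J$, the function
\[
e=\frac{c_0f}{2\max f}-\frac{q(\ph_*)}J
\]
lies between $c_-$ and $c_0$. After $J$ applications of Proposition \ref{round} we reach a regular $\ph$ with $q(\ph)=Jc_0f/(2\max f)$. A positive multiple of $\ph$ is the required solution. \qed

\section{Appendix}

It remains to prove three lemmas of Section 2. Apart from the expansion \eqref{expansion}, they are applications of standard results on tame maps \cite{Ha} and generalized Radon transforms \cite{GS}.

\begin{proof}[Proof of Lemma \ref{tame}]
For $y\in\theta^\perp$, the number $h_{\Pi K}(\theta+y)$ is the volume of the projection of $K$ onto $\theta^\perp$ along $\theta+y$. Its minimum over $y$ is $\rho_{\Pi K}(\theta)$. For $u\in S\cap\theta^\perp$ and small $y,z$, define $r=r(\theta,u,y,z)$ near $1$ by requiring $ru+z(\theta+y)\in\partial K$. Then
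\[
|K\cap(\theta^\perp+t\theta)|=|B_2^m|\av r(\theta,u,0,t)^m,\qquad
h_{\Pi K}(\theta+y)=|B_2^m|\av\max_zr(\theta,u,y,z)^m.
\]
For the ball, the extrema in $z$, $t$ and $y$ are nondegenerate. For small $\ph$ they are therefore given by the implicit function theorem. They are global extrema, by convexity of $K$, Brunn's theorem and convexity of $h_{\Pi K}$, respectively.

Thus $\cF$ is built from compositions, nondegenerate implicit functions, integration over compact fibers, and $R^{-1}$. These operations are smooth, and their derivatives obey estimates that are linear in the highest norm, with a fixed loss \cite[Part II, Section 2]{Ha}. This gives the stated bounds, separately for the parts coming from $\pi_K$ and $\sigma_K$.

Expanding the equation $\log|x|=\ph(x/|x|)$ at $x=ru+z(\theta+y)$ gives
\[
\log r=\ph(u)+z\big(\partial_\theta\ph(u)-y\cdot u\big)-\tfrac12z^2+O_3,
\]
where $O_3$ denotes terms of third order in the small quantities. The maximum in $z$ is $\ph+\frac12(\partial_\theta\ph-y\cdot u)^2+O_3$. Since $\av(y\cdot u)=0$, we find
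\begin{equation}\label{expansion}
\log\frac{h_{\Pi K}(\theta+y)}{|K\cap(\theta^\perp+t\theta)|}=\frac m2\av\big(\partial_\theta\ph-y\cdot u-t\big)^2+O_3.
\end{equation}
To obtain $\log(\pi_K/\sigma_K)$, each of $t$ and $y$ is either set to zero or chosen to minimize the left side. Minimizing in $t$ subtracts $(\av\partial_\theta\ph)^2$ from $\av(\partial_\theta\ph)^2$. Minimizing in $y$ subtracts $m|\av(u\,\partial_\theta\ph)|^2$. Hence $\cF(\eps\ph)=\eps^2q(\ph)+O(\eps^3)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{fio}]
When we differentiate in $\ph$, the extremal parameters $z$, $t(\theta)$ and $y(\theta)$ may be held fixed. The derivatives of $\log\pi_K$ and $\log\sigma_K$ are therefore smoothly weighted integrals over the shadow boundary and over the boundary of the section. So $F=R^{-1}F'$, with
\[
F'\psi(\theta)=\frac1{2\pi}\int_{\mathbb R}\int_Se^{\ii\lambda p(u,\theta)}c(u,\theta)\psi(u)\,du\,d\lambda.
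\]
For $F_1(\ph)$ we have $p=(u-\nabla\ph(u))\cdot(\theta+y(\theta))$, and for $F_2(\ph)$ we have $p=u\cdot\theta-t(\theta)e^{-\ph(u)}$. The weight $c$ is supported near $u\cdot\theta=0$. Both $p$ and $c$ obey bounds like those of Lemma \ref{tame}. At $\ph=0$ we have $F'=2R$, so $F=2E$. Now replace $\ph$ with $t\ph$, as in the statement.

(a) On the support of $c$, both $|\nabla_up|$ and $|\nabla_\theta p|$ are close to $1$. So there is no stationary point when the input and output frequencies differ by a factor of at least $2$. Integrate by parts $N$ times, and a fixed number of further times to absorb $R^{-1}$ and $\partial_t$. By interpolation, the resulting products of derivatives of $p$ and $c$ are bounded by $C_N(1+\norm\ph_{N+k_0})$.

(b) The operator $F'$ is a Fourier integral operator of order $(1-m)/2$ from $S$ to $S/\pm$. At $t=0$ its canonical relation is $\{(\theta,\lambda u;u,-\lambda\theta):u\perp\theta,\ \lambda\ne0\}$. This is locally a canonical graph, and it projects diffeomorphically onto $T^*S\setminus0$. Both properties persist for small $t$.

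An operator of order zero associated with a local canonical graph is bounded on $L^2$ \cite[Section 25.3]{Hor}. This proves the first claim. Next, the operators $\Op(a)$ form a bounded family of pseudodifferential operators of order zero. Under transverse composition, orders add and canonical relations compose \cite[Section 25.2]{Hor}. The injectivity just noted shows that the relation of $F'\Op(a)(F')^*$ is the diagonal, for every $t$. So this operator is pseudodifferential of order $1-m$ on $S/\pm$.

Its full symbol is obtained by stationary phase at nondegenerate critical points with critical value zero, with $t$ as a smooth parameter. Hence the $t$-derivatives of the symbol are again bounded of order $1-m$. Multiplying by $R^{-1}$ on both sides gives the $L^2$ bounds. These use a number of derivatives of $p$ and $c$ that depends only on $n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{waves}]
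(a) For a smooth weight $a(u,\theta)$ that is even in $\theta$, put $R_ag(\theta)=\av(ag)$. The kernel of $RR_a$ at $(u',u)$ is a constant multiple of
\[
\int_S\delta(u'\cdot\theta)\,\delta(u\cdot\theta)\,a(u,\theta)\,d\theta.
\]
It is even in $u'$ and smooth for $u'\ne\pm u$. Near $u'=u$ it is the kernel of a classical pseudodifferential operator with principal symbol $c\,a(u,\xi/|\xi|)\,|\xi|^{1-m}$, where $c>0$. Taking $a=1$ shows that $R^{-2}$ is pseudodifferential of order $m-1$ on even functions. Therefore $R^{-1}R_a=R^{-2}RR_a=EA_a$, where $A_a$ has order zero and principal symbol $a(u,\xi/|\xi|)$. Both claims follow, because $RL_\ph\psi=\av\big(b_\ph(u,\theta)\,\theta\cdot\nabla\psi\big)$.

(b) The critical points of $\alpha$ on $S\cap\theta^\perp$ are the points where $\nabla\alpha$ is parallel to $\theta$. They are nondegenerate, since the Gauss map is an immersion. Away from them each integration by parts gains $h^{2/7}$. Near one of them, the Morse lemma with parameters writes the integral as
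\[
e^{\ii\alpha^*(\theta)/h}\int e^{\ii Q(x)/h}\,g(u(\theta,x))\,c(\theta,x)\,dx,
\]
with a fixed nondegenerate quadratic form $Q$ on $\mathbb R^{m-1}$. Derivatives of the integral in $\theta$ fall only on $g$ and $c$, so it is slow. For fixed $g$, stationary phase gives the expansion.

Since $R^{-1}=RR^{-2}$, it remains to apply a pseudodifferential operator to a wave. Up to a negligible error, its rescaled symbol $a$ may be cut off to a compact set away from $\xi=0$. In coordinates write $\alpha(x)-\alpha(x')=(x-x')\cdot\Theta(x,x')$. The new amplitude is
\begin{equation}\label{conj}
(2\pi)^{-m}\iint e^{\ii z\cdot\xi}\,a\big(x,\xi+\Theta(x,x-hz)\big)\,g(x-hz)\,d\xi\,dz.
\end{equation}
The integral in $\xi$ decreases rapidly in $z$. So \eqref{conj} is slow, and Taylor's formula gives its expansion when $g$ is fixed.

(c) By \eqref{q}, $L_\ph$ is composed of differentiation, $R^{\pm1}$, and multiplication by slow functions. Hence it preserves waves, by (b). For an operator of order zero, \eqref{conj} is $O(\norm g_0)$ and equals $a(x,\nabla\alpha)g+O(h\norm g_1)$. The constants involve finitely many derivatives of $a$. Apply this to the operators $A_a$ from (a) and the components of $\nabla(e^{\ii\alpha/h}g)$.

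(d) A smooth spectral cutoff equal to the identity on $\cP_d$ has kernel $O\big(d^m(1+d\operatorname{dist}(u,u'))^{-2m}\big)$. Averaging this over an equator gives $\norm{Rg}_0\le Cd\norm g_{L^1}$. The operator $R^{-2}$ has positive order $m-1$, so summing over smooth dyadic blocks bounds it by $Cd^{m-1}$ on $\cP_d$ in the supremum norm.
\end{proof}

\end{document}
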